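\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\title[Endpoint estimates for FIOs]{A short proof of the endpoint Triebel--Lizorkin estimates for Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Israelsson, Mattsson and Staubach on the endpoint boundedness on $F^s_{p,q}(\Rn)$ of Fourier integral operators with amplitudes in $S^m_{\rho,\delta}$ and phases of rank $\kappa$. It covers all $\rho\in[0,1]$ at once and uses no symbolic calculus, second dyadic decomposition, atomic decomposition or vector-valued Calder\'on--Zygmund estimate. We also show by examples that the hypotheses on the phase cannot be confined to the support of the amplitude.
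\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Fourier integral operators (FIOs)
\[
T_a^\varphi f(x)=\int_{\Rn}e^{i\varphi(x,\xi)}a(x,\xi)\widehat f(\xi)\dd\xi
\]
on the Triebel--Lizorkin spaces $F^s_{p,q}(\Rn)$. The phase $\varphi$ is strongly non-degenerate and of rank $\kappa\in\{1,\dots,n-1\}$. The amplitude lies in $S^m_{\rho,\delta}$, where $0\le\rho\le1$, $0\le\delta<1$ and
\begin{equation}\label{order}
m=-b\Big|\frac1p-\frac12\Big|-n\max\Big\{0,\frac{\delta-\rho}2\Big\},\qquad b=\kappa+(n-\kappa)(1-\rho).
\end{equation}

The local $L^p$ estimates for $\rho=1-\delta\geq1/2$ are due to Seeger, Sogge and Stein \cite{SSS}, who reached the ranks $\kappa<n-1$ through a factorisation condition. For general $\rho$ and $\delta$, the global $L^2$ estimate was proved by Dos Santos Ferreira and Staubach \cite{DS}, and the global $L^p$ estimate by Castro, Israelsson and Staubach \cite{CIS}.

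In the Triebel--Lizorkin scale, Christ and Seeger \cite{CS} found that $q$ must be restricted at the critical order. For $S^m_{1,0}$, Pramanik, Rogers and Seeger \cite{PRS} obtained the local bound $F^0_{p,p}\to F^0_{p,q}$ for $p>2$ and $q>0$, and global bounds appear in \cite{IRS}. Park \cite{Park} treated pseudodifferential operators. The general theorem is that of Israelsson, Mattsson and Staubach \cite[Theorem 5.11]{IMS}: at the order \eqref{order}, $T_a^\varphi$ is bounded on $F^s_{p,q}$ for every $s\in\R$ if
\begin{equation}\label{range}
2<p<\infty,\ \ 0<q\le p;\qquad\text{or}\quad \tfrac n{n+1}<p<2,\ \ p\le q\le\infty;\qquad\text{or}\quad p=q=2.
\end{equation}
The later papers \cite{YZZ,ZL} improve the order in the related $h^p\to L^p$ estimates when $\delta$ is large.

The proof in \cite{IMS} develops a parameter-dependent calculus and a second dyadic decomposition for $\rho\le2/3$, and refers to \cite{SSS} for larger $\rho$. It then combines Hardy space bounds, Frazier--Jawerth molecules, the main theorem of \cite{PRS}, the $L^2$ theorem of \cite{DS} and the low-frequency theorem of \cite{IRS}. None of these is used here. Apart from elementary inequalities, we quote only the maximal theorem, Peetre's inequality, the Riesz--Thorin theorem and Hadamard's inverse function theorem. Three observations account for the saving.

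\begin{enumerate}
\item Two integrations by parts bound the kernel of a model operator with a classical amplitude, and Fubini's theorem measures the set on which it lives (Lemma \ref{model}). No sectors need to be built or counted. That set is essentially the exceptional set of \cite{SSS}, described by a parabolic distance like the one in \cite{Smith}.
\item An amplitude of any type $\rho$ is reduced to the model by mollifying it in $\xi$, and the error is small in $L^2$ (Proposition \ref{cube}). For pseudodifferential operators this is the familiar truncation of the kernel; see for instance \cite{BC}.
\item One pointwise lemma sums the frequencies, both for $p<2$ and for $p>2$ (Lemma \ref{stop}). It is a bare form of the sorting of atoms by level and size in \cite{HNS}. It uses the increments of a running maximum, as does Davis's martingale decomposition \cite{Davis}.
\end{enumerate}

The hypotheses need a comment. In \cite{IMS}, strong non-degeneracy and rank $\kappa$ are standing assumptions, defined on all of $\Rn\times(\Rn\setminus0)$. With these definitions, our Theorem \ref{main} contains their theorem with no added hypothesis. The statement of their theorem mentions the two conditions only on $\supp a$. Its proof, however, uses global non-degeneracy and a fibration of a whole cone with bounds independent of $x$ \cite[Section 4]{IMS}. We cover this localised setting too, and we state the fibration explicitly as condition $(R_\kappa)$, which is automatic for $\kappa=n-1$. Some such reading is unavoidable: the theorem is false if either condition is imposed only at the points of $\supp a$.

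Section \ref{prelim} fixes the notation and proves the $L^2$ bound that we need. Section \ref{left} disposes of the low frequencies and the off-diagonal terms. The kernel estimates are in Section \ref{kernel}, and the theorem is proved in Section \ref{TL}. Section \ref{hyp} justifies the preceding comment on the hypotheses.

\section{Preliminaries}\label{prelim}

Throughout, $n\ge2$, $\jap x=(1+|x|^2)^{1/2}$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$. The integer $N$ is arbitrarily large. Constants implicit in $\lesssim$ and $\sim$ may depend on $N$, the exponents, the orders of derivatives, $a$ and $\varphi$. They never depend on a scale or a point.

\subsection{Function spaces and dyadic averages}

Fix $\psi_0\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ for $|\xi|\le1$. Put $\psi_j=\psi_0(2^{-j}\cdot)-\psi_0(2^{1-j}\cdot)$ for $j\ge1$, $\psi_j=0$ for $j<0$, and $\Psi_j=\psi_{j-1}+\psi_j+\psi_{j+1}$. Then
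\[
\|f\|_{F^s_{p,q}}=\big\|\{2^{js}\psi_j(D)f\}_{j\ge0}\big\|_{L^p(\ell^q)}.
\]
Let $\mathcal D_k$ be the family of dyadic cubes of side $2^{-k}$. We write $\E_ku$ and $[u]_k$ for the functions whose values on each $Q\in\mathcal D_k$ are the mean of $u$ over $Q$ and $\sup_Q|u|$, respectively.

If $\mathcal M$ is the Hardy--Littlewood maximal operator, then $\mathcal M_ru=(\mathcal M|u|^r)^{1/r}$ is bounded on $L^p$ for $0<r<p$. Peetre's inequality \cite[Sections 1.3.1 and 1.4.1]{Triebel} states that $|u(x-y)|\lesssim\jap{2^jy}^{n/r}\mathcal M_ru(x)$ if $u\in L^p$ has its spectrum in $\{|\xi|\lesssim2^j\}$. For such $u$ it follows that
\begin{equation}\label{peetre}
[u]_j+|\psi_j(D)u|\lesssim\mathcal M_ru .
\end{equation}

We shall use the quasi-norms
\[
\|g\|_{p,k}=\big\|(\E_k|g|^2)^{1/2}\big\|_p=\Big(\sum_{Q\in\mathcal D_k}|Q|^{1-p/2}\|g\|_{L^2(Q)}^p\Big)^{1/p}.
\]
They are multiples of $\ell^p(L^2)$ quasi-norms. Hence for $p\ge1$ the Riesz--Thorin theorem applies to them \cite[Theorem 5.1.2]{BL}, and for $1<p<\infty$ the norms $\|\cdot\|_{p,k}$ and $\|\cdot\|_{p',k}$ are dual. Translations are uniformly bounded in $\|\cdot\|_{p,k}$, since a translate of a cube of $\mathcal D_k$ is covered by $2^n$ such cubes.

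\subsection{Amplitudes, phases and the rank condition}

The class $S^m_{\rho,\delta}$ is defined by the estimates $|\partial_\xi^\alpha\partial_x^\beta a|\lesssim\jap\xi^{m-\rho|\alpha|+\delta|\beta|}$. A real function $\varphi\in C^\infty(\Rn\times(\Rn\setminus0))$, positively homogeneous of degree one in $\xi$, lies in $\Phi^2$ if $|\partial_\xi^\alpha\partial_x^\beta\varphi|\lesssim|\xi|^{1-|\alpha|}$ for $|\alpha|+|\beta|\ge2$. It is \emph{strongly non-degenerate} (SND) if $|\det\partial^2_{x\xi}\varphi|\gtrsim1$ everywhere. We write $\partial_v=v\cdot\nabla_\xi$.

\begin{Def}\label{rank}
The pair $(\varphi,a)$ satisfies $(R_\kappa)$ if there are $\varepsilon\in(0,\frac12)$, an open conic set $\Gamma\subset\Rn\times(\Rn\setminus0)$, and orthogonal projections $P(x,\xi)$ of rank $n-\kappa$, smooth on $\Gamma$ and homogeneous of degree zero in $\xi$, such that
\begin{enumerate}
\item[(a)] $(x,\xi)\in\Gamma$ whenever $a(x,\eta)\ne0$ and $|\xi-\eta|<\varepsilon|\eta|$;
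\item[(b)] $\partial_v\nabla_\xi\varphi(x,\xi)=0$ and $\partial_vP(x,\xi)=0$ for all $v\in\ran P(x,\xi)$;
\item[(c)] $P$ is Lipschitz on $\Gamma\cap\{|\xi|=1\}$.
\end{enumerate}
\end{Def}

By homogeneity, $(R_{n-1})$ always holds, with $P$ the projection onto $\R\xi$. For a phase of constant rank, $P$ is the projection onto $\ker\partial^2_{\xi\xi}\varphi$; see Proposition \ref{cases}. Condition (b) makes the fibres flat:
\begin{equation}\label{flat}
\text{if $v\in\ran P(x,\xi_0)$, then $\nabla_\xi\varphi$ and $P$ are constant along $t\mapsto(x,\xi_0+tv)$,}
\end{equation}
for as long as this line stays in $\Gamma$. Indeed, both are constant on the integral curve of the field $P(x,\cdot)v$ through $\xi_0$, so that curve has constant velocity $v$.

Until the end of Section \ref{TL} we assume that $\varphi\in\Phi^2$ is SND, that $a\in S^m_{\rho,\delta}$ with $m$ as in \eqref{order}, and that $(R_\kappa)$ holds.

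The matrix $\partial^2_{x\xi}\varphi$ and its inverse are bounded. By Hadamard's theorem \cite[Theorem 1.22]{Schwartz}, a $C^1$ map of $\Rn$ whose differential has a uniformly bounded inverse is a diffeomorphism. Therefore
\begin{equation}\label{bilip}
x\mapsto\nabla_\xi\varphi(x,\xi)\ \text{ is a bi-Lipschitz map of $\Rn$, uniformly in $\xi$.}
\end{equation}
Euler's identity and Taylor's formula give, after decreasing $\varepsilon$,
\begin{equation}\label{gradx}
|\nabla_x\varphi(x,\xi)|\sim|\xi|,\qquad|\nabla_x\varphi(x,\xi)-\nabla_x\varphi(x,\eta)|\sim|\xi-\eta|\quad\text{if }|\xi-\eta|<\varepsilon|\eta|.
\end{equation}

We also record the usual non-stationary phase bound. Let $\Phi$ be real, with $|\nabla\Phi|\gtrsim A$ and $|\partial^\alpha\Phi|\lesssim AM^{|\alpha|-1}$ for $|\alpha|\ge1$ on $\supp u$. Integration by parts along $\nabla\Phi/|\nabla\Phi|^2$ gives
\begin{equation}\label{nsp}
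\Big|\int e^{i\Phi}u\Big|\lesssim\jap{A/M}^{-N}\sum_{|\alpha|\le N}M^{-|\alpha|}\|\partial^\alpha u\|_1 .
\end{equation}

\subsection{$L^2$ boundedness of a single frequency block}

Let $B$ be an open ball of radius $\varepsilon/20$ centred in $\{\frac12\le|\xi|\le2\}$, and let $2B$, $3B$ be its concentric dilates. Then $|\xi-\eta|<\varepsilon|\eta|$ for all $\xi,\eta\in3B$. Let $\lambda\ge1$ and $\mu=\lambda^{\max\{\rho,\delta\}}$. We call a smooth amplitude $c$ a \emph{block} if it is supported where $\xi/\lambda\in2B$ and
\[
|\partial_\xi^\alpha\partial_x^\beta c(x,\xi)|\lesssim(\lambda^\rho/\mu)^{n/2}\,\lambda^{-\rho|\alpha|}\mu^{|\beta|}.
\]
The next lemma is the one-scale case of the $L^2$ theorem in \cite{DS}. We prove it by standard almost orthogonality.

\begin{Lem}\label{L2}
If $c$ is a block, then $\|T_c^\varphi\|_{L^2\to L^2}\lesssim1$.
\end{Lem}

\begin{proof}
Take $\phi\in C_c^\infty$ with $\sum_{\nu\in\mathbb Z^n}\phi(\cdot-\nu)=1$. Put $c_\nu=c\,\phi(\xi/\mu-\nu)$, and let $F_\nu$ be the restriction of $\widehat f$ to $\supp\phi(\cdot/\mu-\nu)$. For each $c_\nu\ne0$ choose $\xi_\nu$ in its $\xi$-support. Then
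\[
T_c^\varphi f=\sum_\nu e^{i\varphi(\cdot,\xi_\nu)}u_\nu,\qquad u_\nu(x)=\int e^{i(\varphi(x,\xi)-\varphi(x,\xi_\nu))}c_\nu(x,\xi)F_\nu(\xi)\dd\xi .
\]
On $\supp c_\nu$ we have $|\partial_\xi^\alpha\partial_x^\beta(\varphi(x,\xi)-\varphi(x,\xi_\nu))|\lesssim\mu\lambda^{-\rho|\alpha|}$ for $\beta\ne0$. So $\mu^{-|\beta|}\partial^\beta u_\nu=UF_\nu$, where $U$ is given by the same integral with $c_\nu$ replaced by another block supported in $\supp c_\nu$. The $\xi$-support has measure $O(\mu^n)$. By \eqref{bilip} and \eqref{nsp}, with $A=|x-x'|$ and $M=\lambda^{-\rho}$, the kernel of $UU^*$ is $O(\lambda^{\rho n}\jap{\lambda^\rho(x-x')}^{-n-1})$. Schur's test now gives
\[
\|\partial^\beta u_\nu\|_2\lesssim\mu^{|\beta|}\|F_\nu\|_2 .
\]
Next, \eqref{gradx} and \eqref{nsp}, with $A=|\xi_\nu-\xi_{\nu'}|$ and $M=\mu$, yield
\[
\Big|\int e^{i(\varphi(x,\xi_\nu)-\varphi(x,\xi_{\nu'}))}u_\nu\overline{u_{\nu'}}\dd x\Big|\lesssim\jap{\nu-\nu'}^{-n-1}\|F_\nu\|_2\|F_{\nu'}\|_2 .
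\]
Summing over $\nu$ and $\nu'$, we get $\|T_c^\varphi f\|_2^2\lesssim\sum_\nu\|F_\nu\|_2^2\lesssim\|f\|_2^2$.
\end{proof}

\section{Composition of Littlewood--Paley operators with FIOs}\label{left}

Let $T_j$ be the FIO with amplitude $a\psi_j$. Its kernel is
\[
K_j(x,y)=\int e^{i(\varphi(x,\xi)-y\cdot\xi)}a(x,\xi)\psi_j(\xi)\dd\xi .
\]
In place of a calculus we need only the following crude bounds, which are of a well-known kind (compare \cite{PRS,IRS}).

\begin{Lem}\label{errors}
There is an integer $L$ such that the following holds for $\frac n{n+1}<p<\infty$ and all $u\in L^p$ with spectrum in $\{|\xi|\le2^{j+2}\}$.
\begin{enumerate}
\item[(i)] If $j=0$ or $|l-j|>L$, then $\|\psi_l(D)T_ju\|_p\lesssim2^{-N(j+l)}\|u\|_p$.
\item[(ii)] If $|l-j|\le L$, then $\|\psi_l(D)T_ju\|_p\lesssim\|T_ju\|_p+2^{-j}\|u\|_p$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $\mathbf t(x)=\nabla_\xi\varphi(x,e_1)$ and $\theta=\varphi-\mathbf t(x)\cdot\xi$. Since $\partial^2_{\xi\xi}\varphi$ is bounded on the unit sphere, which is connected, $|\partial_\xi^\alpha\theta|\lesssim|\xi|^{1-|\alpha|}$ for all $\alpha$. We claim that
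\begin{equation}\label{crude}
|K_j(x,y)|\lesssim2^{jn}\jap{\mathbf t(x)-y}^{-n-1}.
\end{equation}
For $j\ge1$ this holds because all $\xi$-derivatives of $e^{i\theta}a\psi_j$ are bounded. For $j=0$ the same reason applies to $a\psi_0$. The remainder $(e^{i\theta}-1)a\psi_0$ has $\xi$-derivatives $O(|\xi|^{1-|\alpha|})$. Its dyadic piece at $|\xi|\sim2^{-k}$ thus contributes $O(2^{-k(n+1)}\jap{2^{-k}(\mathbf t(x)-y)}^{-n-2})$, and summing in $k$ proves the claim.

Since $\mathbf t$ is Lipschitz, the kernel $K_{lj}$ of $\psi_l(D)T_j$ also obeys \eqref{crude}. Moreover, $(2\pi)^nK_{lj}(x,y)$ equals
\[
\iiint e^{i((x-w)\cdot\eta+\varphi(w,\xi)-y\cdot\xi)}\,\frac{a(w,\xi)\psi_j(\xi)}{\jap{x-w}^{2n}}\,(1-\Delta)^n\psi_l(\eta)\dd w\dd\eta\dd\xi .
\]
If $L$ is large and $|l-j|>L$, then \eqref{gradx} lets us apply \eqref{nsp} in $w$, with $A=2^{\max\{j,l\}}$ and $M=2^{j\delta}$. As $\delta<1$, this gives $|K_{lj}|\lesssim2^{-N(j+l)}$. That bound is trivial if $j=0$ and $l\le L$. Fix $\sigma$ with $n/\min\{1,p\}<\sigma<n+1$. In case (i), a geometric mean of the two bounds gives
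\[
|K_{lj}(x,y)|\lesssim2^{-N(j+l)}\jap{\mathbf t(x)-y}^{-\sigma}.
\]
For $p\ge1$, (i) follows from \eqref{bilip} and Young's inequality. For $p<1$ we split the $y$-integral into unit cubes and use \eqref{bilip} and \eqref{peetre}:
\[
\int\Big(\int\jap{\mathbf t(x)-y}^{-\sigma}|u(y)|\dd y\Big)^p\dd x\lesssim\|[u]_0\|_p^p\le2^{jn}\|[u]_j\|_p^p\lesssim2^{jn}\|u\|_p^p .
\]

For (ii), let $v=\sum_{k\le j+L+1}\psi_k(D)T_ju$. By (i), $\|T_ju-v\|_p\lesssim2^{-j}\|u\|_p$. By \eqref{peetre}, $\|\psi_l(D)T_ju\|_p=\|\psi_l(D)v\|_p\lesssim\|v\|_p$.
\end{proof}

\section{Kernel estimates for FIOs of rank $\kappa$}\label{kernel}

In this section $c$ is a block which vanishes unless $\xi/\lambda\in B$ and $a(x,\xi)\ne0$. Let $X=\{x:c(x,\cdot)\not\equiv0\}$. By (a), $X\times3B\subset\Gamma$. For $x\in X$, $y\in\Rn$ and $\xi\in3B$, set
\[
z=\nabla_\xi\varphi(x,\xi)-y,\qquad d_\xi(x,y)=|z|^2+|P(x,\xi)z|,\qquad d(x,y)=\inf_{\xi\in2B}d_\xi(x,y).
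\]
Since $z$ and $P$ are Lipschitz and $2h|z|\le h^2+|z|^2$, we have
\begin{equation}\label{triangle}
d(x',y')\lesssim d(x,y)+h+h^2,\qquad h=|x-x'|+|y-y'|.
\end{equation}
Fix $\chi\in C_c^\infty(2B)$ equal to $1$ on $B$. Our model kernel is
\[
H(x,y)=\int e^{i(\varphi(x,\xi)-y\cdot\xi)}\chi(\xi/\lambda)\dd\xi .
\]

\begin{Lem}\label{model}
For all $R>0$ and $y\in\Rn$,
\begin{align}
|\{x\in X:d(x,y)<R\}|&\lesssim R^{n-\kappa}(1+R)^{\kappa/2},\label{size}\\
\int_{\{x\in X:\ d(x,y)\ge R\}}|H(x,y)|\dd x&\lesssim\lambda^{\kappa/2}(\lambda R)^{-N}.\label{tail}
\end{align}
The same bounds hold when $x\in X$ is fixed and $y$ is the variable.
\end{Lem}

\begin{proof}
\textbf{Step 1 -- A single direction.} For fixed $\xi\in3B$ we have
\begin{equation}\label{plate}
|\{y:d_\xi(x,y)\le R\}|\lesssim R^{n-\kappa/2},\qquad|\{x\in X:d_\xi(x,y)\le R\}|\lesssim R^{n-\kappa/2}.
\end{equation}
On the first set, $z$ lies in a box with $\kappa$ sides $O(\sqrt R)$ and $n-\kappa$ sides $O(R)$. The second set has diameter $O(\sqrt R)$ by \eqref{bilip}. If $x_1$ is one of its points, then (c) gives $|P(x_1,\xi)z|\lesssim R$ on the whole set. So $z$ again lies in such a box, and \eqref{bilip} applies.

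\medskip
\textbf{Step 2 -- Proof of \eqref{size}.} Suppose that $d_{\xi_0}(x,y)<R$ with $\xi_0\in2B$. By \eqref{flat}, $d_\xi(x,y)<R$ on the disc $(\xi_0+\ran P(x,\xi_0))\cap3B$, which has dimension $n-\kappa$ and radius $\gtrsim1$. We have $|\nabla_\xi z|\lesssim1$, and $|\nabla_\xi(Pz)|\lesssim|z|$ because $P\,\partial^2_{\xi\xi}\varphi=0$. Hence $d_\xi(x,y)\lesssim R$ for all $\xi\in3B$ within $\sqrt R$ of the disc. These $\xi$ form a set of measure $\gtrsim\min\{1,R\}^{\kappa/2}$, so
\[
\min\{1,R\}^{\kappa/2}\,\mathbf 1_{\{d<R\}}\lesssim\int_{3B}\mathbf 1_{\{d_\xi\le CR\}}\dd\xi .
\]
Now integrate in $x$, or in $y$, and use \eqref{plate}.

\medskip
\textbf{Step 3 -- Proof of \eqref{tail}.} We show that
\begin{equation}\label{pointwise}
|H(x,y)|\lesssim\lambda^n\int_{2B}(1+\lambda d_\xi(x,y))^{-N}\dd\xi .
\end{equation}
This suffices: replace $N$ by $N+n+1$, and note that by \eqref{plate} the integral of $(1+\lambda d_\xi)^{-n-1}$ in $x$, or in $y$, is $O(\lambda^{\kappa/2-n})$.

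Fix $x$ and $y$. Put $\Phi(\xi)=\varphi(x,\xi)-y\cdot\xi$ and $\zeta=\sqrt\lambda\,z$, so that $H=\lambda^n\int e^{i\lambda\Phi}\chi\dd\xi$ and $\nabla\Phi=z$. The operator $\mathcal L=\jap\zeta^{-2}(1-i\lambda^{-1/2}\zeta\cdot\nabla_\xi)$ fixes $e^{i\lambda\Phi}$. The matrix $\lambda^{-1/2}\nabla_\xi\zeta=\partial^2_{\xi\xi}\varphi$ is bounded together with its derivatives. By induction, $(\mathcal L^t)^{2N}\chi$ is therefore a sum of boundedly many terms $\chi_1(\xi)F(\zeta)$, with $\chi_1$ bounded in $C_c^\infty(2B)$ and $|\partial^\alpha F(\zeta)|\lesssim\jap\zeta^{-2N}$ for all $\alpha$.

Next let $V_r=\sum_kP_{rk}\partial_{\xi_k}$ and $W=1-\sum_{r=1}^nV_r^2$. By (b), each $V_r$ annihilates $z$ and $P$. Also $V_r\Phi=(Pz)_r$. Thus $W^Ne^{i\lambda\Phi}=\jap{\lambda Pz}^{2N}e^{i\lambda\Phi}$, and $W^t$ commutes with multiplication by functions of $z$ and $P$. Consequently
\[
\int e^{i\lambda\Phi}F(\zeta)\chi_1\dd\xi=\int e^{i\lambda\Phi}F(\zeta)\jap{\lambda Pz}^{-2N}(W^t)^N\chi_1\dd\xi .
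\]
Here $V_r^t=-V_r-\sum_k\partial_kP_{rk}$, and differentiating $V_rP=0$ gives $V_r\partial_lP=-\sum_k(\partial_lP_{rk})\partial_kP$. So no derivatives of $P$ beyond the first occur in $(W^t)^N\chi_1$, and this function is bounded by (c). Since $\jap\zeta^2\jap{\lambda Pz}^2\gtrsim1+\lambda d_\xi$, \eqref{pointwise} follows.
\end{proof}

We now pass from the model kernel to the operator $S=T_c^\varphi$.

\begin{Prop}\label{cube}
Let $0<r\le1$ and $\lambda^{-\rho}\le R\le1$. If $g\in L^2$ is supported in a cube $Q$ of side at most $R$, then
\[
\|Sg\|_r+\|S^*g\|_r\lesssim R^{(n-\kappa)(1/r-1/2)}\|g\|_2 .
\]
\end{Prop}

\begin{proof}
Normalise $\|g\|_2=1$, so that $\|g\|_1\le R^{n/2}$. Fix $y_0\in Q$ and a large constant $C_1$, and put
\[
E_l=\{x\in X:d(x,y_0)<C_14^lR\},\qquad l\ge0 .
\]
These sets exhaust $X$, and $Sg=0$ outside $X$. By \eqref{size}, $|E_l|\lesssim4^{ln}R^{n-\kappa}$. H\"older's inequality and Lemma \ref{L2} give the required bound on $E_0$.

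To treat $E_{l+1}\setminus E_l$, put $\tau=2^lR$, so that $\lambda\tau\ge\lambda^\rho\tau\ge2^l$. Split $S=S^\flat+S^\sharp$ according to
\[
c^\flat=\chi(\xi/\lambda)\,\psi_0(D_\xi/\tau)c,\qquad c^\sharp=\chi(\xi/\lambda)\,\big(c-\psi_0(D_\xi/\tau)c\big).
\]
As $\psi_0=1$ near the origin, the convolution kernel of $\psi_0(D)$ has integral one and vanishing higher moments. Taylor's formula gives $\|u-\psi_0(D/\tau)u\|_\infty\lesssim\tau^{-N}\|\nabla^Nu\|_\infty$. Applying this to the derivatives of $c$, we see that $(\lambda^\rho\tau)^Nc^\sharp$ is a block. By Lemma \ref{L2},
\begin{equation}\label{sharp}
\|S^\sharp g\|_2\lesssim2^{-lN}.
\end{equation}

The Fourier transform $\widehat c(x,w)$ of $c$ in $\xi$ is $O(\lambda^n)$. So the kernel of $S^\flat$ satisfies
\[
|K^\flat(x,y)|=\frac1{(2\pi)^n}\Big|\int\psi_0(w/\tau)\,\widehat c(x,w)H(x,y-w)\dd w\Big|\lesssim\lambda^n\int_{|w|\le2\tau}|H(x,y-w)|\dd w .
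\]
Let $x\in X\setminus E_l$, $y\in Q$ and $|w|\le2\tau$. Then $|y-w-y_0|\lesssim\tau$, and $\tau+\tau^2\le2\cdot4^lR$. If $C_1$ is large, \eqref{triangle} forces $d(x,y-w)\ge\tau$. Hence \eqref{tail} gives
\begin{equation}\label{flatpart}
\|S^\flat g\|_{L^1(X\setminus E_l)}\lesssim(\lambda\tau)^n\,\lambda^{\kappa/2}(\lambda\tau)^{-N-2n}R^{n/2}\le2^{-lN}R^{(n-\kappa)/2},
\end{equation}
where we used $(\lambda R)^{\kappa/2}\le(\lambda\tau)^n$. By \eqref{sharp}, \eqref{flatpart} and H\"older's inequality,
\begin{align*}
\|Sg\|_{L^r(E_{l+1}\setminus E_l)}&\lesssim2^{-lN}\big(|E_{l+1}|^{1/r-1/2}+|E_{l+1}|^{1/r-1}R^{(n-\kappa)/2}\big)\\
&\lesssim2^{-l(N-2n/r)}R^{(n-\kappa)(1/r-1/2)}.
\end{align*}
Taking $N>2n/r$ and summing the $r$th powers proves the bound for $S$.

For $S^*$ we may assume that $g$ vanishes outside $Q\cap X$. Fix $x_0\in Q\cap X$ and put $E_l=\{y:d(x_0,y)<C_14^lR\}$. Again \eqref{triangle} gives $d(x,y-w)\ge\tau$ for $x\in Q\cap X$, $y\notin E_l$ and $|w|\le2\tau$. The same estimates follow, with Lemma \ref{model} now used in the variable $y$.
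\end{proof}

\section{Triebel--Lizorkin estimates}\label{TL}

Put $\gamma=b|1/p-1/2|$. Since $b\ge\kappa\ge1$, we have $\gamma>0$ unless $p=2$. Proposition \ref{cube} yields a gain whenever $T_j$ is measured at a scale coarser than its wavelength.

\begin{Prop}\label{gain}
For $j\ge1$ and $0\le k\le j$,
\begin{align}
\|T_jg\|_p&\lesssim2^{-\gamma(j-k)}\|g\|_{p,k}&&\text{if }0<p\le2,\label{gain1}\\
\|T_jg\|_{p,k}&\lesssim2^{-\gamma(j-k)}\|g\|_p&&\text{if }2\le p<\infty.\label{gain2}
\end{align}
\end{Prop}

\begin{proof}
Let $\lambda=2^j$. By \eqref{order}, a fixed finite partition of unity on $\{\frac12\le|\xi|\le2\}$ splits $2^{j\gamma}T_j$ into operators $S$ as in Section \ref{kernel}. Take $R=2^{-k\rho}$. Each $Q\in\mathcal D_k$ has side at most $R$, and $R^{n-\kappa}=2^{kb}|Q|$. Applying Proposition \ref{cube} to each $g\mathbf 1_Q$ and summing $r$th powers, we get
\[
\|Sg\|_r+\|S^*g\|_r\lesssim2^{kb(1/r-1/2)}\|g\|_{r,k}
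\]
for $0<r\le1$. This holds for $r=2$ by Lemma \ref{L2}, and so for $1<r<2$ by interpolation. The bound for $S$ with $r=p$ gives \eqref{gain1}. The bound for $S^*$ with $r=p'$ gives \eqref{gain2} by duality.
\end{proof}

The following lemma converts this gain into an endpoint estimate.

\begin{Lem}\label{stop}
Let $0<t<\infty$. For $j\ge0$ let $u_j\ge0$ be constant on the cubes of $\mathcal D_j$, and suppose that $u=\sup_ju_j\in L^t$. Then there are functions $h_k\ge0$, constant on the cubes of $\mathcal D_k$, such that
\[
u_j\le h_0+\dots+h_j\qquad\text{and}\qquad\sum_k\|h_k\|_t^t\lesssim\|u\|_t^t .
\]
\end{Lem}

\begin{proof}
Let $v_k$ be $\max_{j\le k}u_j$ rounded up to an element of $\{0\}\cup2^{\mathbb Z}$. Put $v_{-1}=0$ and $h_k=v_k-v_{k-1}$. Then $u_j\le v_j=h_0+\dots+h_j$. At each point, the values $v_k$ for which $h_k\ne0$ are distinct powers of two not exceeding $2u$. Since $h_k\le v_k$, it follows that $\sum_kh_k^t\lesssim u^t$ pointwise.
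\end{proof}

We can now prove the main result. For $f\in F^s_{p,q}$, the expression $T_a^\varphi f$ means $\sum_jT_j\Psi_j(D)f$. This agrees with the integral when $f$ is a Schwartz function.

\begin{Th}\label{main}
Let $1\le\kappa\le n-1$, $0\le\rho\le1$, $0\le\delta<1$, $s\in\R$ and $\frac n{n+1}<p<\infty$. Let $a\in S^m_{\rho,\delta}$ with $m$ as in \eqref{order}, let $\varphi\in\Phi^2$ be \emph{SND}, and assume $(R_\kappa)$. Then $T_a^\varphi$ is bounded
\begin{enumerate}
\item[(i)] from $F^s_{p,\infty}$ to $F^s_{p,p}$ if $p<2$;
\item[(ii)] from $F^s_{p,p}$ to $F^s_{p,q}$ for every $q>0$ if $p>2$;
\item[(iii)] on $F^s_{2,2}$ if $p=2$.
\end{enumerate}
Since $F^s_{p,q}$ increases with $q$, $T_a^\varphi$ is bounded on $F^s_{p,q}$ in the whole range \eqref{range}.
\end{Th}

\begin{proof}
Put $f_j=2^{js}\Psi_j(D)f$. Then
\[
2^{ls}\psi_l(D)T_a^\varphi f=\sum_j2^{(l-j)s}\psi_l(D)T_jf_j .
\]
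The $\min\{1,p,q\}$-th power of the $L^p(\ell^q)$ quasi-norm is subadditive. By Lemma \ref{errors}(i), the terms with $j=0$ or $|l-j|>L$ therefore contribute at most $C\sup_j\|f_j\|_p\lesssim\|f\|_{F^s_{p,\infty}}$, for any $q$. It remains to estimate, for each fixed $|\nu|\le L$, the sequence
\[
G_j=\psi_{j+\nu}(D)T_jf_j,\qquad j\ge1 .
\]
By dominated convergence, the bounds below also show that the series defining $T_a^\varphi f$ converges in the target space. If $p=2$, then $\|G_j\|_2\lesssim\|f_j\|_2$ by \eqref{gain1}, which proves (iii).

\medskip
\textbf{Part 1 -- The case $p<2$.} By \eqref{peetre} with $r<p$,
\[
\big\|\sup_j\,[f_j]_j\big\|_p\lesssim\big\|\mathcal M_r(\sup_j|f_j|)\big\|_p\lesssim\|f\|_{F^s_{p,\infty}} .
\]
Apply Lemma \ref{stop} with $u_j=[f_j]_j$ and $t=p$. Write $f_j=\sum_{k\le j}g_{jk}$, where $g_{jk}=f_jh_k/(h_0+\dots+h_j)$ and $0/0=0$. Then $|g_{jk}|\le h_k$. As $h_k$ is constant on the cubes of $\mathcal D_k$, this gives $\|g_{jk}\|_{p,k}\le\|h_k\|_p$. With $\bar p=\min\{1,p\}$, \eqref{gain1} yields
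\[
\|T_jf_j\|_p^{\bar p}\lesssim\sum_{k\le j}2^{-\gamma\bar p(j-k)}\|h_k\|_p^{\bar p}.
\]
By Lemma \ref{errors}(ii) and Young's inequality in $\ell^{p/\bar p}$,
\[
\sum_j\|G_j\|_p^p\lesssim\sum_k\|h_k\|_p^p+\sup_j\|f_j\|_p^p\lesssim\|f\|_{F^s_{p,\infty}}^p .
\]

\medskip
\textbf{Part 2 -- The case $p>2$.} We may assume that $q\le2$. We have $[G_j]_j\lesssim\omega_j*|T_jf_j|$ with $\omega_j=2^{jn}\jap{2^j\cdot}^{-n-1}$. Since translations are uniformly bounded in $\|\cdot\|_{p,k}$, Minkowski's inequality and \eqref{gain2} give
\[
\|[G_j]_j\|_{p,k}\lesssim2^{-\gamma(j-k)}\|f_j\|_p,\qquad0\le k\le j .
\]
Let $t=(p/q)'\in(1,\infty)$, and let $w\ge0$ with $\|w\|_t=1$. Apply Lemma \ref{stop} to $u_j=\E_jw\lesssim\mathcal Mw$, so that $\sum_k\|h_k\|_t^t\lesssim1$. By the inequalities of Jensen, H\"older and Young,
\begin{align*}
\int\sum_j|G_j|^qw&\le\sum_j\int[G_j]_j^q\,\E_jw\le\sum_j\sum_{k\le j}\int\E_k\big([G_j]_j^q\big)\,h_k\\
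&\le\sum_j\sum_{k\le j}\|[G_j]_j\|_{p,k}^q\|h_k\|_t\\
&\lesssim\sum_j\sum_{k\le j}2^{-\gamma q(j-k)}\|f_j\|_p^q\|h_k\|_t\lesssim\Big(\sum_j\|f_j\|_p^p\Big)^{q/p}.
\end{align*}
Taking the supremum over $w$, we obtain $\|\{G_j\}\|_{L^p(\ell^q)}\lesssim\|f\|_{F^s_{p,p}}$.
\end{proof}

\section{Remarks on the hypotheses on the phase}\label{hyp}

We first relate $(R_\kappa)$ to the constant rank assumptions of \cite{IMS}. The flatness of the fibres in (i) below is classical; see \cite{HN}.

\begin{Prop}\label{cases}
Let $\varphi\in\Phi^2$. Suppose that $\partial^2_{\xi\xi}\varphi$ has rank $\kappa\ge1$ on an open conic set $\Gamma$, and let $P$ be the orthogonal projection onto its kernel.
\begin{enumerate}
\item[(i)] Condition \emph{(b)} holds. Condition \emph{(c)} holds if the non-zero eigenvalues are bounded away from zero on $\Gamma\cap\{|\xi|=1\}$.
\item[(ii)] If $\Gamma=\Rn\times(\Rn\setminus0)$, as in the definition of rank in \cite{IMS}, then $\kappa=n-1$. In particular $(R_\kappa)$ holds for every amplitude, with no assumption on the eigenvalues.
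\end{enumerate}
\end{Prop}

\begin{proof}
(i) Fix $x$. By the rank theorem, $\nabla_\xi\varphi(x,\cdot)$ is locally a submersion onto a $\kappa$-dimensional manifold. The Hessian is symmetric, so its kernel is the normal space of that manifold at $\nabla_\xi\varphi(x,\xi)$. Thus $P$ is locally a smooth function of $\nabla_\xi\varphi$, which gives (b). Under the eigenvalue bound, $P=\phi(\partial^2_{\xi\xi}\varphi)$ on $\Gamma\cap\{|\xi|=1\}$ for a fixed $\phi\in C_c^\infty(\R)$, which gives (c).

(ii) Suppose that $\kappa\le n-2$, and fix $x$. Each space $V_\xi=\ran P(x,\xi)$ contains $\xi$, and $V_\xi\setminus0$ is polygonally connected. By \eqref{flat}, which uses only (b), $\nabla_\xi\varphi$ is constant on $V_\xi\setminus0$. Let $\omega\ne0$. The function $\xi\mapsto\omega\cdot\nabla_\xi\varphi(x,\xi)$ is homogeneous of degree zero, so it attains its maximum and minimum. At a critical point $\xi$ we have $\omega\in V_\xi$, so every critical value equals $\omega\cdot\nabla_\xi\varphi(x,\omega)$. Hence the function is constant for every $\omega$. This means that $\kappa=0$, a contradiction.
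\end{proof}

\begin{Rem}
In \cite[Section 4]{IMS}, a cone on which the rank is $\kappa$ is parametrised by maps $\bar\xi_x(u,v)$, with $\nabla_\xi\varphi$ independent of $v$. There $\ran P$ is spanned by $\bar\xi_x$ and its $v$-derivatives. The cut-offs built from these maps are estimated uniformly in $x$, which presupposes uniform bounds on the parametrisation. Conditions (a) and (c) record this setting. We do not claim that (c) is necessary.
\end{Rem}

\begin{Rem}
Non-degeneracy on $\supp a$ alone is not enough. In $\R^2$, take $\varphi=\xi_1\sin x_1+x_2\xi_2+|\xi|$ and $a=\phi(x_1)\psi_0(\xi)$, where $\phi\neq0$ is smooth, $2\pi$-periodic and supported in $\{\cos x_1\ge\frac12\}$. Then $T_a^\varphi f$ is periodic in $x_1$, so it lies in $L^2$ only if it vanishes.
\end{Rem}

Nor is it enough to prescribe the rank on $\supp a$ alone. For $n=3$, $\kappa=1$, $\rho=\frac12$, $\delta=0$ and $p=q=1$, the order \eqref{order} is $m=-1$.

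\begin{Prop}
There are $a\in S^{-1}_{1/2,0}(\R^3)$ and an \emph{SND} phase $\varphi\in\Phi^2$ such that $\partial^2_{\xi\xi}\varphi$ has rank $1$ at every point of $\supp a$, but $T_a^\varphi$ is unbounded on $F^0_{1,1}$.
\end{Prop}

\begin{proof}
Let $I_l=(\frac1{2l+1},\frac1{2l})$ for $l\ge1$. Choose $g\in C^\infty(\R)$ with $g'\ge0$ vanishing exactly on the closure of $\bigcup I_l$. Then $g$ takes distinct constant values $c_l$ on the $I_l$. Let $\varphi=x\cdot\xi+\theta(\xi)$, where $\theta$ is smooth on $\R^3\setminus0$, homogeneous of degree one, and
\[
\theta(\xi)=\xi_1^2/\xi_3+\xi_3\,g(\xi_2/\xi_3)\qquad\text{for }|\xi_1|,|\xi_2|\le\xi_3 .
\]
For $\lambda=4,4^2,\dots$, the Hessian has rank $1$ on
\[
\Omega_\lambda=\Big\{\xi:\ \lambda<\xi_3<2\lambda,\ |\xi_1|<\xi_3,\ \xi_2/\xi_3\in\bigcup I_l\Big\}.
\]
Fix a non-zero $\phi\ge0$ in $C_c^\infty(\{|\xi|<\frac12\})$. Then $|\widehat\phi(w)|\gtrsim1$ for $|w|\le3$. Put $a=\sum_\lambda a_\lambda$, where
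\[
a_\lambda(\xi)=\lambda^{-1}\sum_\nu\pm\,\phi\Big(\frac{\xi-\nu}{\sqrt\lambda}\Big)e^{i(\nabla\theta(\nu)\cdot\xi-\theta(\xi))}.
\]
Here $\nu$ runs over the points of $\sqrt\lambda\,\mathbb Z^3$ with $B(\nu,\sqrt\lambda/2)\subset\Omega_\lambda$. These balls are disjoint. On each of them, the derivatives of the exponent of order $|\alpha|\ge1$ are $O(\lambda^{-|\alpha|/2})$. So $a\in S^{-1}_{1/2,0}$ for any choice of signs, and its support lies in $\bigcup\Omega_\lambda$.

For a suitable fixed $\chi_0\in C_c^\infty(\R^3\setminus0)$, the functions defined by $\widehat{f_\lambda}=\chi_0(\cdot/\lambda)$ satisfy $a\widehat{f_\lambda}=a_\lambda$. They are bounded in $F^0_{1,1}$. By Khintchine's inequality, the signs in each $a_\lambda$ can be chosen so that
\[
\|T_a^\varphi f_\lambda\|_1\gtrsim\lambda^{1/2}\int\mathcal N(x)^{1/2}\dd x,\qquad\mathcal N(x)=\#\{\nu:|x+\nabla\theta(\nu)|\le3\lambda^{-1/2}\}.
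\]
If $\nu_2/\nu_3\in I_l$, then $\nabla\theta(\nu)=(2t,0,c_l-t^2)$ with $t=\nu_1/\nu_3$. Let $U_l$ be the $\lambda^{-1/2}$-neighbourhood of the arc $\{-(2t,0,c_l-t^2):0\le t\le\frac12\}$. Then $|U_l|\sim\lambda^{-1}$.

Fix $M$ and let $\lambda$ be large. Then $U_1,\dots,U_M$ are disjoint. For each $l\le M$ there are $\gtrsim\lambda|I_l|$ admissible pairs $(\nu_2,\nu_3)$ with $\nu_2/\nu_3\in I_l$. For each such pair, the ratios $\nu_1/\nu_3$ have spacing at most $\lambda^{-1/2}$. Hence $\mathcal N\gtrsim\lambda|I_l|$ on $U_l$, and
\[
\|T_a^\varphi f_\lambda\|_{F^0_{1,1}}\ge\|T_a^\varphi f_\lambda\|_1\gtrsim\sum_{l\le M}|I_l|^{1/2}\gtrsim\log M ,
\]
with constants independent of $M$. Since $M$ is arbitrary, $T_a^\varphi$ is unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} D. Beltran and L. Cladek, \emph{Sparse bounds for pseudodifferential operators}, J. Anal. Math. 140 (2020).

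\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.

\bibitem{CIS} A. J. Castro, A. Israelsson and W. Staubach, \emph{Regularity of Fourier integral operators with amplitudes in general H\"ormander classes}, Anal. Math. Phys. 11 (2021); arXiv:2003.12878.

\bibitem{CS} M. Christ and A. Seeger, \emph{Necessary conditions for vector-valued operator inequalities in harmonic analysis}, Proc. London Math. Soc. 93 (2006).

\bibitem{Davis} B. Davis, \emph{On the integrability of the martingale square function}, Israel J. Math. 8 (1970).

\bibitem{DS} D. Dos Santos Ferreira and W. Staubach, \emph{Global and local regularity of Fourier integral operators on weighted and unweighted spaces}, Mem. Amer. Math. Soc. 229 (2014); arXiv:1104.0234.

\bibitem{HN} P. Hartman and L. Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. 81 (1959).

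\bibitem{HNS} Y. Heo, F. Nazarov and A. Seeger, \emph{Radial Fourier multipliers in high dimensions}, Acta Math. 206 (2011).

\bibitem{IMS} A. Israelsson, T. Mattsson and W. Staubach, \emph{Boundedness of Fourier integral operators on classical function spaces}, arXiv:2302.00312.

\bibitem{IRS} A. Israelsson, S. Rodr\'iguez-L\'opez and W. Staubach, \emph{Local and global estimates for hyperbolic equations in Besov--Lipschitz and Triebel--Lizorkin spaces}, Anal. PDE 14 (2021); arXiv:1802.05932.

\bibitem{Park} B. J. Park, \emph{On the boundedness of pseudo-differential operators on Triebel--Lizorkin and Besov spaces}, arXiv:1602.08811.

\bibitem{PRS} M. Pramanik, K. M. Rogers and A. Seeger, \emph{A Calder\'on--Zygmund estimate with applications to generalized Radon transforms and Fourier integral operators}, Studia Math. 202 (2011); arXiv:1005.0827.

\bibitem{Schwartz} J. T. Schwartz, \emph{Nonlinear Functional Analysis}, Gordon and Breach, 1969.

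\bibitem{SSS} A. Seeger, C. D. Sogge and E. M. Stein, \emph{Regularity properties of Fourier integral operators}, Ann. of Math. 134 (1991).

\bibitem{Smith} H. F. Smith, \emph{A Hardy space for Fourier integral operators}, J. Geom. Anal. 8 (1998).

\bibitem{Triebel} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{YZZ} X. Ye, C. Zhang and X. Zhu, \emph{Fourier integral operators on Hardy spaces with H\"ormander class}, arXiv:2406.03076.

\bibitem{ZL} X. Zhu and W. Li, \emph{Endpoint regularity of general Fourier integral operators}, arXiv:2408.15280.

\end{thebibliography}

\end{document}
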